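\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=28truemm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MB}{\mathcal{M}_{\mathrm{B}}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
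\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frkC}{\mathfrak{C}}
\newcommand{\frkg}{\mathfrak{g}}
\newcommand{\frkl}{\mathfrak{l}}
\newcommand{\frkp}{\mathfrak{p}}
\newcommand{\frks}{\mathfrak{s}}
\newcommand{\frkt}{\mathfrak{t}}
\newcommand{\frku}{\mathfrak{u}}
\newcommand{\frkv}{\mathfrak{v}}

\title[Open immersions and birationality of unfoldings]
{Open immersions and birationality in the unfolding of wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hiroe and Yamakawa constructed a Poisson map from an untwisted wild character
variety to a tame one, and proved that it is birational when both varieties are
irreducible and have stable points. We show that, for every reductive group and
general unfolding parameters, this map is an open immersion, with no assumption
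on either variety. We prove that it is birational in positive genus, and also in
genus zero if there are many poles, if one singularity is of regular semisimple
type, or if the group is of type $A$. For every other simple group of classical
type we give an example in genus zero where the two varieties are not birational.
\end{abstract}

\maketitle

\section{Introduction}

When an irregular singularity of a meromorphic connection is unfolded into a
cluster of regular ones, Stokes data turn into ordinary monodromy data. The
subject of this article is the resulting map from a wild character variety to a
tame one. We determine its image and ask when it is birational.

We first state the results, in the notation of Hiroe and Yamakawa~\cite{HY}.
Let $G$ be a connected complex reductive group with maximal torus $T$, and let
$\bSig=(\Sigma,\mathbf a;{}^1Q,\dots,{}^mQ)$ be an untwisted irregular
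curve~\cite{Boa} of genus $g$. The irregular type
${}^iQ=\sum_j{}^iQ_jz_i^{-j}$ has pole order $r_i\ge0$, and we put
\[
 {}^iH_0=Z_G({}^iQ),\qquad
 {}^iH_j=Z_G({}^iQ_j,\dots,{}^iQ_{r_i}),\qquad
 {}^iZ_j=Z({}^iH_j)^0\qquad(1\le j\le r_i).
\]
Let $\calC=\prod\calC_i$ be any conjugacy class of $\prod{}^iH_0$, and let
$s_i\in T$ be the semisimple part of some element of $\calC_i$. For a family
$t=({}^it_j)_{1\le j\le r_i}$ in $T$ put
${}^it_0=s_i({}^it_1\cdots{}^it_{r_i})^{-1}$. We call $t$ \emph{admissible} if
\[
 Z_G({}^it_0)\subset{}^iH_0,\qquad Z_G({}^it_j)={}^iH_j\quad(j\ge1).
\]
This is the condition of \cite{HY}, imposed on semisimple parts. The two versions
agree if $\calC$ is semisimple or $[G,G]$ is simply connected.
Let ${}^i\frkC_j$ be the $G$-conjugacy class of ${}^it_j$ for $j\geq1$, let
${}^i\frkC_0$ be the one containing $\calC_i({}^it_1\cdots{}^it_{r_i})^{-1}$, and
let $\frkC$ be the product of all these classes. Write $\bSig'$ for $\Sigma$ with
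$\sum(r_i+1)$ tame marked points. For admissible $t$, Hiroe and Yamakawa define a
Poisson morphism of affine varieties
\[
 \Upsilon_t\colon\MB(\bSig,\ov\calC)\longrightarrow\MB(\bSig',\ov\frkC).
\]
Their main theorem \cite[Theorem~1.1]{HY} gives a Poisson birational equivalence
under four hypotheses: both varieties are irreducible, and both stable loci
$\MB^\st(\bSig,\calC)$ and $\MB^\st(\bSig',\frkC)$ are nonempty.

We make none of these assumptions. In Definition~\ref{def:nonres} we introduce an
explicit \emph{non-resonance} condition on $t$. Whatever $\calC$ is, the
admissible non-resonant parameters contain a dense open subset of
$\prod{}^iZ_j$ (Appendix~\ref{app}).

\begin{theorem}\label{thm:open}
If $t$ is admissible and non-resonant, then $\Upsilon_t$ is an isomorphism of
Poisson varieties from $\MB(\bSig,\ov\calC)$ onto an open subset of
$\MB(\bSig',\ov\frkC)$. The preimage of $\MB^\st(\bSig',\frkC)$ is
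$\MB^\st(\bSig,\calC)$.
\end{theorem}

Thus, for any $G$, every untwisted wild character variety is an open subset of a
tame one, including its singular and non-stable points. Both varieties may be
reducible, and it remains to see whether every component of the tame variety is
reached. We call a morphism \emph{birational} if it restricts to an isomorphism
between \emph{dense} open subsets.

\begin{theorem}\label{thm:bir}
Let $t$ be admissible. The Poisson morphism $\Upsilon_t$ is birational in each of
the following cases:
\begin{enumerate}
\item $g\ge1$;
\item on each simple ideal of $\frkg$, at least $2\dim G+2$ of the classes
${}^i\frkC_j$ act nontrivially;
\item $t$ is non-resonant and, for some $i$, either $Z_G({}^iQ)=T$, or ${}^iQ=0$
and $\calC_i$ is regular semisimple;
\item $t$ is non-resonant and all simple factors of $G$ are of type $A$.
\end{enumerate}
\end{theorem}

In these cases the irreducible components of the two varieties correspond
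bijectively. In particular one is nonempty exactly when the other is.
It is natural to expect birationality for all $G$, $\bSig$, $\calC$ once $t$ is
general. This is false.

\begin{theorem}\label{thm:counter}
There are pairs $(\bSig,\calC)$ of genus zero with the following properties.
\begin{enumerate}
\item For any $r,k\ge1$ and $G=\mathrm{Sp}_{2(r+k)}$: the wild variety is
$(\C^\times)^{2k-2}$, and for every admissible $t$ the tame variety is a disjoint
union of $2^r$ copies of it. All points of both varieties are stable.
\item For $G=\mathrm{Sp}_8$: the wild variety is empty, and the tame variety is
nonempty for every admissible $t$.
\item For any simple $G$ of type $B_n$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$: for
some admissible non-resonant $t$, the tame variety has more irreducible
components than the wild one.
\end{enumerate}
\end{theorem}

\begin{corollary}
Fix $g$ and a simple group $G$ of classical type. The two varieties are Poisson
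birational for all $\bSig$ of genus $g$, all $\calC$ and all admissible
non-resonant $t$ if and only if $g\ge1$ or $G$ is of type $A$.
\end{corollary}

For the five exceptional types in genus zero we do not decide birationality
outside cases (2) and (3) of Theorem~\ref{thm:bir}. Twisted irregular types are
not considered.

Let us comment on earlier work. A birational map between the character varieties
of Painlev\'e V and VI was found by Klime\v s~\cite{Kli}. Paul and Ramis~\cite{PR}
proved it symplectic and asked for analogues. Hiroe~\cite{Hir} treated unfolding
for moduli of connections on $\mathbb P^1$. The map $\Upsilon_t$ and its Poisson
property are due to \cite{HY}, and we use both. For $\mathrm{GL}_n$,
Shu~\cite{Shu} has shown that nonempty tame character varieties are irreducible,
which removes one of the four hypotheses for that group. Our proofs use no
irreducibility theorem. Case (1) of Theorem~\ref{thm:bir} rests on a flatness
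property of the commutator map; compare the theorem of Larsen and Lu~\cite{LL}
for $\mathrm{SL}_n$. Case (4) is close in spirit to Wiedemann's maximal rank
property of real root representations of quivers~\cite{Wie}. The examples use
Katz's middle convolution~\cite{Kat} with parameter $-1$, which exchanges
orthogonal and symplectic local systems, as shown by Dettweiler and
Reiter~\cite{DR}.

Throughout, $(\cdot,\cdot)$ is an invariant non-degenerate symmetric form on
$\frkg=\Lie G$, and $W$ is the Weyl group. Varieties may be reducible or empty.
Simple groups may have finite center, and $X/G$ is the affine quotient.
The parameter $t$ is always admissible.

\section{The image of the unfolding map}\label{sec:image}

In this section we recall the unfolding map and find its image before passing to
quotients. We shall often use \cite[Lemma~5.1]{HY}: if $HU$ is a Levi
decomposition of a parabolic subgroup, $h\in H$ and $Z_G(h)^0\subset H$, then
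\begin{equation}\label{eq:conj}
 U\to hU,\quad u\mapsto uhu^{-1},\quad\text{is an isomorphism of varieties.}
\end{equation}

Fix a marked point with $r_i\ge1$, drop the index $i$, and put $H=H_0=H_1$.
By \cite[Proposition~4.2]{HY} there are parabolic subgroups
$P_1^+\subset\dots\subset P_r^+$, with opposites $P_j^-$ and Levi decompositions
$P_j^\pm=H_jU_j^\pm$, such that the space of Stokes data is
$G\times H\times\prod_j(U_j^+\times U_j^-)$. Here $(x,k)\in G\times H$ sends
$(C,h,u_j^\pm)$ to $(kCx^{-1},khk^{-1},ku_j^\pm k^{-1})$. Let $\calA_{\ov\calC}(Q)$
be the quotient by $H$ of the subset $h\in\ov\calC$. Put
\[
 h_0=h(t_1\cdots t_r)^{-1},\quad
 v_j^\pm=(t_{j+1}\cdots t_r)u_j^\pm(t_{j+1}\cdots t_r)^{-1},\quad
 C_j=v_j^-\cdots v_r^-C .
\]
The unfolding map
$\calA_{\ov\calC}(Q)\to\ov{\frkC_0}\times\frkC_1\times\dots\times\frkC_r$ is
\begin{equation}\label{eq:unfold}
 M_0=C^{-1}h_0C_1,\qquad M_j=C_j^{-1}t_jv_j^+C_j\quad(1\le j\le r).
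\end{equation}
By \cite[Corollary~7.3]{HY} it is a morphism of Hamiltonian quasi-Poisson
$G$-varieties, where the target has moment map $M_0M_1\cdots M_r$.

For a point of the target and $0\le j\le r$, choose $x_j\in G$ so that
$x_jt_jx_j^{-1}$ is the semisimple part of $M_j$. In a faithful representation the
semisimple part is a fixed polynomial in $M_j$. Since $Z_G(t_j)\subset H_j$, we
obtain equivariant morphisms $\ov{\frkC_j}\to G/H_j$, $M_j\mapsto x_jH_j$.

\begin{proposition}\label{prp:image}
The map \eqref{eq:unfold} is an isomorphism onto the open subset where
$x_0^{-1}x_j\in P_j^-P_j^+$ for $j=1,\dots,r$. Moreover $h\in\calC$ if and only
if $M_0\in\frkC_0$.
\end{proposition}

\begin{proof}
Put $\calC_0=\calC(t_1\cdots t_r)^{-1}$. The fiber of $\ov{\frkC_0}\to G/H$ over
the base point meets the dense orbit $\frkC_0$ in $\calC_0$, so it equals
$\ov{\calC_0}$. Together with \eqref{eq:conj} this gives the last assertion. It
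also shows that the fiber of $\ov{\frkC_0}\to G/P_1^-$ over the base point is
$U_1^-\ov{\calC_0}$, and that $x_0P_1^-=C^{-1}P_1^-$ in \eqref{eq:unfold}. So
\eqref{eq:unfold} is an equivariant map over $G/P_1^-$, and it suffices to
consider the fibers over the base point.

There we use $H$ to make $C\in U_1^-$. The coordinates are $C$,
$h_0\in\ov{\calC_0}$, $C_j\in U_j^-C$ and $v_j^+\in U_j^+$. Note that
$C\in P_j^-$. By \eqref{eq:conj}, for given $C$ the map $(C_j,v_j^+)\mapsto M_j$
is an isomorphism onto the subset of $\frkC_j$ where $x_j\in P_j^-P_j^+$. For
$j=1$ this isomorphism does not involve $C$. Hence the inverse morphism is
obtained as follows. We recover $(C_1,v_1^+)$ from $M_1$, then $(C,h_0)$ from
$M_0C_1^{-1}\in U_1^-\ov{\calC_0}$, and finally $(C_j,v_j^+)$ from $M_j$ for
$j\ge2$.
\end{proof}

Now restore the index $i$. Let $\calX\subset G^{2g}\times\ov\frkC$ be the affine
variety of tuples $\rho=(A_l,B_l,{}^iM_j)$ with
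\begin{equation}\label{eq:rel}
 \prod_{l=1}^g[A_l,B_l]\prod_{i=1}^m{}^iM_0\,{}^iM_1\cdots{}^iM_{r_i}=1,
\end{equation}
and let $\pi\colon\calX\to\calX/G=\MB(\bSig',\ov\frkC)$ be the quotient map.
Take $i$, an index $1\le j\le r_i$, and a parabolic subgroup $P\supset{}^iH_j$.
Let $P^-$ be its opposite with respect to $T$. Each $\rho\in\calX$ determines
two parabolic subgroups
\[
 R_0={}^ix_0\,P^-\,{}^ix_0^{-1}\ni{}^iM_0,\qquad
 R_1={}^ix_j\,P\,{}^ix_j^{-1}\ni{}^iM_j .
\]
Let $\calX(i,j,P)\subset\calX$ be the open subset where $R_0$ and $R_1$ are
opposite, and put
\[
 \calX^+=\bigcap_{i,j}\calX(i,j,{}^iP_j^+).
\]
The wild character variety is the reduction of the fusion product of the spaces
$\calA_{\ov{\calC_i}}({}^iQ)$ with $G^{2g}$ \cite[Section~4]{HY}. By
Proposition~\ref{prp:image}, therefore, $\calX^+$ is affine,
$\MB(\bSig,\ov\calC)=\calX^+/G$, and $\Upsilon_t$ is induced by the inclusion
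$\calX^+\subset\calX$. The stable loci consist of the orbits which are closed (in
$\calX^+$, resp.\ $\calX$), have stabilizer finite modulo $Z(G)$, and satisfy
${}^iM_0\in{}^i\frkC_0$ for all $i$.

\section{Unfolding as an open immersion}\label{sec:open}

In this section we pass to quotients. The difficulty is that an orbit which is
closed in $\calX^+$ need not be closed in $\calX$.

For $P$ as above, choose a character $\chi$ of $P\cap P^-$ which is positive on
the coroots of the unipotent radical of $P$. The highest weight matrix coefficient
$\delta\in\C[G]$ satisfies $\delta(p'xp)=\chi(p')\delta(x)\chi(p)$ for
$p'\in P^-$, $p\in P$, and it is nonzero exactly on $P^-P$. Hence
$\delta(x^{-1}y)$ defines an invariant section $f$ of a $G$-equivariant line
bundle $\calL$ on $G/P^-\times G/P$. We pull both back to $\calX$ by
$\rho\mapsto(R_0,R_1)$, so that $\calX(i,j,P)=\{f\ne0\}$. As $\delta$ is
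multiplicative in $\chi$,
\begin{equation}\label{eq:max}
 \calX(i,j,P)=\bigcap_{P'\supset P\ \text{maximal}}\calX(i,j,P').
\end{equation}

\begin{lemma}\label{lmm:principal}
If all the sets $\calX(i,j,{}^iP_j^+)$ and $\calX(i,j,{}^iP_j^-)$ are dense in
$\calX$, then $\Upsilon_t$ is birational.
\end{lemma}

\begin{proof}
For $P={}^iP_j^+$, the product
$\delta({}^ix_0^{-1}\,{}^ix_j)\,\delta({}^ix_j^{-1}\,{}^ix_0)$ depends only on the
cosets of ${}^ix_0$ and ${}^ix_j$. It is thus an invariant regular function on
$\calX$. Let $\Delta$ be the product of these functions over all $i,j$. The set
$\{\Delta\ne0\}$ is the intersection of the sets in the statement, so it is dense
in $\calX$ and contained in $\calX^+$. Its quotient is a dense principal open
subset of both $\calX^+/G$ and $\calX/G$.
\end{proof}

\begin{definition}\label{def:nonres}
The parameter $t$ is \emph{non-resonant} if the following holds for every Levi
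subgroup $L\supset T$ and every family $({}^iw_j)_{0\le j\le r_i}$ in $W$. If
\begin{equation}\label{eq:res}
 \prod_{i=1}^m\prod_{j=0}^{r_i}{}^iw_j({}^it_j)\in[L,L],
\end{equation}
then ${}^iw_j(z)\in{}^iw_0(z)[L,L]$ for all $i$, all $j\ge1$ and all
$z\in{}^iZ_j$.
\end{definition}

In words, every relation \eqref{eq:res} which holds at $t$ persists when $t$
moves. Reducible representations are not excluded.

\begin{lemma}\label{lmm:weight}
Let $t$ be non-resonant and $\rho\in\calX$.
\begin{enumerate}
\item If the entries of $\rho$ lie in a Levi subgroup $L\supset T$, one can choose
${}^ix_j\in L\,{}^iw_j$ with ${}^iw_j\in W$. For every cocharacter $\lambda$ of
${}^iZ_j$, the difference ${}^iw_j\lambda-{}^iw_0\lambda$ is then a rational
combination of coroots of $L$.
\item A torus $S\subset G$ fixing $\rho$ acts trivially on the fiber
$\calL_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
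(1) The semisimple part of ${}^iM_j$ is $L$-conjugate to an element of $T$,
necessarily of the form ${}^iw_j({}^it_j)$. Commutators and unipotent elements of
$L$ lie in $[L,L]$, so \eqref{eq:rel} implies \eqref{eq:res}. Now apply the
definition.

(2) We may assume $S\subset T$ and use (1) with $L=Z_G(S)$. Up to sign, $S$ acts
on $\calL_\rho$ by ${}^iw_j\chi-{}^iw_0\chi$. Identify rational characters and
cocharacters of $T$ by a $W$-invariant positive definite rational form. Since
$\chi$ vanishes on the coroots of ${}^iH_j$, it becomes a rational cocharacter of
${}^iZ_j$. The coroots of $L$ are orthogonal to the cocharacters of $S$, so (1)
gives the claim.
\end{proof}

\begin{proposition}\label{prp:saturated}
If $t$ is non-resonant, then $\calX(i,j,P)$ is the preimage under $\pi$ of an open
set.
\end{proposition}

\begin{proof}
Suppose $f(\rho)\ne0$. By the Hilbert--Mumford criterion \cite{Kem} there is a
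cocharacter $\sigma$ such that $\rho_0=\lim_{z\to0}\sigma(z)\cdot\rho$ exists in
$\calX$ and has closed orbit. Pull $\calL$ back along the resulting map
$\C\to\calX$. A $\C^\times$-equivariant line bundle on $\C$ is determined by its
weight at the origin, and this weight is zero by Lemma~\ref{lmm:weight}. So the
invariant section $f$ pulls back to a constant, and $f(\rho_0)\ne0$.

The orbit of $\rho_0$ lies in the closure of every orbit in
$\pi^{-1}(\pi(\rho))$, so $f$ vanishes nowhere on this fiber. Thus $\{f\neq0\}$ is
the preimage of the complement of the closed set $\pi(\{f=0\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
By Proposition~\ref{prp:saturated}, $\calX^+=\pi^{-1}(\Omega)$ with $\Omega$ open.
Then $\calX^+\to\Omega$ is a good quotient, so the Poisson morphism $\Upsilon_t$
identifies $\calX^+/G$ with $\Omega$. Also $\calX^+$ contains the closure in
$\calX$ of each of its orbits. This gives the statement on stable loci.
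\end{proof}

\section{Birationality: Case of positive genus or many poles}\label{sec:genus}

In this section we prove cases (1) and (2) of Theorem~\ref{thm:bir}.
Non-resonance is not needed here.

\begin{lemma}\label{lmm:torus}
Let a torus $S$ act on a smooth irreducible variety $Y$, and let $\Phi$ be an
$S$-invariant holomorphic map on an $S$-invariant open subset of $Y$ in the
classical topology. Then the points whose $S$-orbits have the largest dimension
occurring in $Y$ are dense in every fiber of $\Phi$.
\end{lemma}

\begin{proof}
Suppose the orbit of $y$ does not have the largest dimension. Then some
cocharacter $\sigma$ fixes $y$ and acts nontrivially on $Y$, hence on $T_yY$. By
\cite{BB} there is $y'\ne y$ with $\sigma(z)y'\to y$ as $z\to0$ or $z\to\infty$.
Since $\sigma$ does not fix $y'$, we have $y\in\ov{Sy'}\setminus Sy'$, so
$\dim Sy'>\dim Sy$. By iteration, $y$ lies in the closure of an orbit of the
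largest dimension. If $\Phi$ is defined at $y$, this orbit lies in the fiber
through $y$.
\end{proof}

\begin{proposition}\label{prp:flat}
Let $G$ be simple and let $U$ be the unipotent radical of a parabolic subgroup
$P\ne G$. Then all fibers of
\[
 G\times G\times U\to G,\qquad(a,b,u)\mapsto[a,b]u,
\]
have dimension at most $\dim G+\dim U$. Consequently this map is flat, and open in
the classical topology.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply connected, so that centralizers of semisimple
elements are connected, and that $(\cdot,\cdot)$ is the Killing form.

\emph{Step 1.} Consider the fiber over $c^{-1}$. The set
$O=\{upcp^{-1}\mid u\in U,\ p\in P\}$ is an orbit of $U\rtimes P$. Hence
\[
 Y=\{(xyx^{-1},xPx^{-1})\mid x\in G,\ y\in O\}\simeq G\times^PO
\]
is smooth and irreducible. Let $E=\{(a,b,y,R)\in G^2\times Y\mid[a,b]y=1\}$. Since
$P$ permutes the cosets $Uy\subset O$ transitively, our fiber has dimension
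$\dim E-\dim Y+\dim U$. We must show that $\dim E\le\dim G+\dim Y$.

By the Jordan decomposition, every element of $G$ is conjugate into one of
finitely many sets $\Theta v$ of the following kind. Here $L$ is the centralizer
of an element of $T$, $v\in L$ is unipotent, $S=Z(L)^0$, and $\Theta$ is the open
subset of a coset of $S$ in $Z(L)$ on which the centralizer is exactly $L$. The
equation $[a,b]y=1$ reads $ya=bab^{-1}$. For $a=\theta v$ it determines $b$ up to
$Z_G(a)=Z_L(v)$. So the part of $E$ where $a$ is conjugate into $\Theta v$ has
dimension at most $\dim G+\dim E'$, where
\[
 E'=\{(\theta,y,R)\in\Theta\times Y\mid y\theta v\text{ is conjugate to }\theta v\}.
\]
It remains to prove $\dim E'\le\dim Y$.

\emph{Step 2.} Fix $\theta_0\in\Theta$ and write
$\frkl=\Lie L=\frks\oplus[\frkl,\frkl]$. By the slice theorem there is an
$L$-invariant open neighborhood $\mathfrak n$ of $0$ in $\frkl$ such that
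$[k,X]\mapsto k\theta_0e^Xk^{-1}$ is a biholomorphism from $G\times^L\mathfrak n$
onto an open subset of $G$. For $x=k\theta_0e^Xk^{-1}$ let $\phi(x)\in\frks$ be
the $\frks$-component of $X$, and for $\sigma\in\frks$ put $\sigma_x=\Ad_k\sigma$.
The map $\phi$ is conjugation invariant, and
\[
 (\sigma,d\phi)=(\sigma_x,dx\,x^{-1}).
\]
Indeed both sides vanish along conjugacy classes, and they agree along $L$
because $\frkl\to\frks$ is a Lie algebra homomorphism. For $\theta$ near
$\theta_0$ and $y\theta v$ in the domain of $\phi$, put
\[
 \Phi(\theta,y,R)=\phi(y\theta v)-\phi(\theta)\in\frks .
\]
This map is invariant under the action of $S$ on $Y$. It is defined and zero at
the points of $E'$ with $\theta$ near $\theta_0$.

\emph{Step 3.} We claim that $\Phi$ is a submersion wherever the stabilizer in $S$
is finite. Suppose that $(\sigma,d\Phi)=0$ at $(\theta,y,R)$ for some
$\sigma\ne0$, and write $x=y\theta v=k\theta_0e^Xk^{-1}$. Multiplying $y$ on the
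left by the unipotent radical of $R$ shows that $\sigma_x\in\Lie R$. Conjugating
$(y,R)$ shows that $\Ad_y\sigma_x=\sigma_x$. As $x$ fixes $\sigma_x$, so does
$\theta v$, and hence $\sigma_x\in\frkl$. Varying $\theta$ now gives
$\sigma_x-\sigma\in[\frkl,\frkl]$. Therefore the algebraic subgroup
\[
 \{s\in S\mid ksk^{-1}\in R\cap Z_G(y)\cap s[L,L]\}
\]
has positive dimension. Replace $\sigma$ by the derivative of a nontrivial
cocharacter of this subgroup. Then $\sigma$ and $\sigma_x$ commute, so
$\sigma'=\sigma_x-\sigma$ is semisimple with integral eigenvalues on $\frkg$. It
is orthogonal to $\sigma$, whence
$(\sigma',\sigma')=(\sigma_x,\sigma_x)-(\sigma,\sigma)=0$ and $\sigma'=0$. Thus
the cocharacter fixes $(y,R)$, and the claim follows.

As $G$ is simple, $S$ acts on $G/P$ with finite kernel, so its generic stabilizer
on $Y$ is finite. By Lemma~\ref{lmm:torus}, $\Phi$ is a submersion on a dense
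subset of $\Phi^{-1}(0)$. Hence
$\dim\Phi^{-1}(0)\le\dim\Theta+\dim Y-\dim S=\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}\,(1)]
We verify the hypothesis of Lemma~\ref{lmm:principal}. Fix $(i,j,P)$ and a
connected simple normal subgroup $G_1\not\subset P$ of $G$. It suffices to show
that any $\rho\in\calX$ is a limit of points at which $R_0\cap G_1$ and
$R_1\cap G_1$ are opposite.

Write $A_1=a_0A$ and $B_1=b_0B$, where $a_0,b_0\in G_1$ and $A,B$ centralize
$G_1$. Then \eqref{eq:rel} takes the form
$[a_0,b_0]\,\Pi_1\,{}^iM_0\,\Pi_2\,{}^iM_j\,\Pi_3=1$. For $k\in G_1$ the element
\[
 c(k)=\Pi_1\,{}^iM_0\,\Pi_2\,k\,{}^iM_j\,k^{-1}\Pi_3
\]
lies in $G_1$. Let $U$ be the unipotent radical of $R_0\cap G_1$. For $a,b\in G_1$
and $u\in U$, replace $A_1,B_1,{}^iM_0,{}^iM_j$ by
$aA,\ bB,\ u\,{}^iM_0,\ k\,{}^iM_jk^{-1}$. By \eqref{eq:conj} this preserves the
conjugacy classes and $R_0$, and it replaces $R_1$ by $kR_1k^{-1}$. The relation
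becomes
\[
 [a,b]\,(\Pi_1u\Pi_1^{-1})=c(k)^{-1}.
\]
By Proposition~\ref{prp:flat} it has a solution near $(a_0,b_0,1)$ for every $k$
near $1$. A general such $k$ makes the two parabolic subgroups of $G_1$ opposite.
\end{proof}

From now on $g=0$. Given $(i,j)$, permute \eqref{eq:rel} cyclically so that
${}^iM_0$ comes first. Then move ${}^iM_j$ to the second place, conjugating the
entries that it passes. This identifies $\calX$ with a variety of tuples
\begin{equation}\label{eq:N}
 N_0N_1\cdots N_k=1,\qquad N_0={}^iM_0,\quad N_1={}^iM_j,
\end{equation}
whose entries generate the same subgroup as before. If each $N_a$ is conjugated
infinitesimally by $X_a\in\frkg$, the right logarithmic derivative of the product
is
\begin{equation}\label{eq:D}
 D(X)=\sum_a\Ad_{N_0\cdots N_{a-1}}(1-\Ad_{N_a})X_a .
\end{equation}
For any tuple, the image of $D$ is the orthogonal complement of the common
centralizer of its entries in $\frkg$.

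\begin{proof}[Proof of Theorem~\ref{thm:bir}\,(2)]
Put $d=\dim[G,G]$. Let $Y$ be the product of the class closures in which
$N_2,\dots,N_k$ vary, and let $Y_0\subset Y$ consist of the tuples fixing some
nonzero $\eta\in[\frkg,\frkg]$. We may take $\eta$ in a simple ideal, and either
semisimple or nilpotent. The groups $Z_G(\eta)$ then form finitely many conjugacy
classes. A conjugacy class acting nontrivially on that ideal is not contained in
$Z_G(\eta)$. So the tuples in $Z_G(\eta)$ have codimension at least $2\dim G$, and
$\dim Y_0\le\dim Y-\dim G$.

Outside $Y_0$, the product map has rank $d$ on each of the finitely many products
of conjugacy classes which make up $Y$. Hence all its fibers on $Y$ have dimension
at most $\dim Y-d$. It follows that the part of $\calX$ lying over a proper closed
subset of $\ov{{}^i\frkC_0}\times{}^i\frkC_j$ has dimension less than
$\dim\frkC-d$. Every component of $\calX$ has dimension at least $\dim\frkC-d$, so
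Lemma~\ref{lmm:principal} applies.
\end{proof}

\section{Birationality: Case of genus zero}\label{sec:zero}

In this section $t$ is non-resonant. The variety $\calX$ may now have components
of excess dimension, so we replace dimension counts by a study of the relative
position of $R_0$ and $R_1$. Fix $(i,j,P)$ and use the notation \eqref{eq:N}.

Let $L\supset T$ be a Levi subgroup, possibly $G$. Let $\calY$ be the scheme of
solutions of \eqref{eq:N} in prescribed $L$-conjugacy classes, chosen so that its
points lie in $\calX$. For $\rho\in\calY$ and $a=0,1$, the group $R_a\cap L$ is
parabolic in $L$ by Lemma~\ref{lmm:weight}\,(1). Let $\frkp_a$ be its Lie algebra
and $\frku_a$ that of its unipotent radical. By admissibility, $1-\Ad_{N_a}$ is
invertible on $\frkl/\frkp_a$. Put
\[
 \frkv=\frku_0\cap\frku_1,\qquad V=\exp\frkv,\qquad
 F=\{(N_0v^{-1},vN_1,N_2,\dots,N_k)\mid v\in V\}.
\]
By \eqref{eq:conj}, $F\subset\calY$ and the pair $(R_0,R_1)$ is constant on $F$.
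Let $K$ be the stabilizer of $F$ in $L$. An element of $L$ which sends $\rho$ into
$F$ lies in $R_0\cap R_1$, so it normalizes $V$ and belongs to $K$. Thus
\[
 K\subset R_0\cap R_1\cap Z_G(N_2,\dots,N_k),\qquad
 K\cdot\rho=F\cap L\cdot\rho .
\]
Every torus in $K$ has a fixed point in $F$, because $F$ has Euler
characteristic one.

Call $\rho$ \emph{general} if the scheme $\calY$ is smooth at $\rho$ and the pair
$(\frkp_0,\frkp_1)$ stays in one $L$-orbit near $\rho$. There are finitely many
such orbits, so general points are dense in the smooth locus.

\begin{lemma}\label{lmm:key}
Let $\rho$ be general. For each $\xi\in\frkv$ there is
$\eta\in\frkp_0\cap\frkp_1$, fixed by $N_2,\dots,N_k$, with
$\Ad_{N_1}\eta=\eta+\xi$. The orbit $K\cdot\rho$ is open in $F$.
\end{lemma}

\begin{proof}
Use \eqref{eq:D} for the group $L$. If $D(X)=0$, then $X$ gives a tangent vector
to $\calY$. Its image is tangent to the orbit of $(\frkp_0,\frkp_1)$, that is,
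$X_1-X_0\in\frkp_0+\frkp_1=\frkv^\perp$. So the linear form $(\xi,X_1-X_0)$
vanishes on $\Ker D$, and it equals $(\eta,D(X))$ for some $\eta\in\frkl$.
Comparing the coefficients of $X_0$ and $X_1$ gives
\[
 \Ad_{N_0}^{-1}\eta=\eta+\xi,\qquad\Ad_{N_0N_1}^{-1}\eta=\eta .
\]
The coefficients of $X_2,\dots,X_k$ then show successively that $N_2,\dots,N_k$
fix $\eta$. For $a=0,1$ we have $(1-\Ad_{N_a})\eta\in\frkp_a$, so
$\eta\in\frkp_a$.

Finally $\frkv$ is an ideal of $\frkp_0\cap\frkp_1$, so
$e^{z\eta}N_1e^{-z\eta}N_1^{-1}=e^{z\eta}e^{-z(\eta+\xi)}\in V$ for $z\in\C$. As
$e^{z\eta}$ commutes with $N_0N_1,N_2,\dots,N_k$, it lies in $K$. It moves $\rho$
in the direction $-\xi$, and $\xi$ was arbitrary.
\end{proof}

\begin{proposition}\label{prp:regular}
If one of $N_2,\dots,N_k$ has regular semisimple conjugacy class, then
$\calX(i,j,P)$ is dense in $\calX$.
\end{proposition}

\begin{proof}
We may assume that this entry is $N_k$, and that $N_k^{-1}$ is conjugate to
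$c\in T$. Take $L=G$. Then $\calX$ is the union of finitely many $\calY$.

We first show that smooth points are dense in $\calY$, using a cross-section as
in \cite{AMM}. Let $\nu$ be the product map on the product of the classes of
$N_0,\dots,N_{k-1}$, so that $\calY=G\times^{Z_G(c)}\nu^{-1}(c)$. The set
$T^{\mathrm{reg}}$ of regular elements of $T$ is transverse to conjugacy classes,
so $Y=\nu^{-1}(T^{\mathrm{reg}})$ is smooth. The centralizer in $\frkg$ of a point
$y\in Y$ lies in $\frkt$. By the remark after \eqref{eq:D}, the $T$-invariant map
$\nu\colon Y\to T$ has rank $\dim T\cdot y$ at $y$. Apply Lemma~\ref{lmm:torus} to
each component of $Y$. It shows that $\nu$ has locally constant rank near a dense
subset of $\nu^{-1}(c)$, and the fiber is smooth there.

It now suffices to show that $f(\rho)\ne0$ for general $\rho\in\calY$. The group
$K^0$ centralizes $N_k$, so it is a torus, and it fixes a point $\rho_0\in F$.
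Taking $\rho_0$ as origin identifies $F$ with $\frkv$ equivariantly. By
Lemma~\ref{lmm:key} there is an open orbit, so the weights of $K^0$ on $\frkv$ are
linearly independent.

Suppose that $f(\rho)=0$. Then $f$ vanishes to some order $e\ge1$ along the
$G$-orbit of $(R_0,R_1)$ in $G/P^-\times G/P$. The conormal space of this orbit is
$\frkv$. By homogeneity, the leading term of $f$ at $(R_0,R_1)$ is a nonzero
$K^0$-invariant vector in $\operatorname{Sym}^e\frkv\otimes\calL_{\rho_0}$. But
$K^0$ acts trivially on $\calL_{\rho_0}$ by Lemma~\ref{lmm:weight}. So a sum of
$e$ weights of $\frkv$ is zero, a contradiction.
\end{proof}

\begin{proposition}\label{prp:borel}
Suppose that $P$ is a Borel subgroup, or that $P$ is maximal and all simple
factors of $G$ are of type $A$. Then $\pi(\calX(i,j,P))$ is dense in $\calX/G$.
\end{proposition}

\begin{proof}
Call a tuple in $L$ \emph{$L$-irreducible} if it lies in no proper parabolic
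subgroup of $L$. By Richardson~\cite{Ric}, such tuples form an open set, and they
have closed $L$-orbits and stabilizers finite modulo $Z(L)$. Every point of
$\calX/G$ is represented by an $L$-irreducible tuple for some $L$: take a minimal
parabolic subgroup containing a representative, and project to a Levi factor. By
\eqref{eq:D} the product map to $[L,L]$ is a submersion at this tuple, so the
corresponding $\calY$ is smooth there. Hence it suffices to prove that $R_0$ and
$R_1$ are opposite at a general $L$-irreducible point $\rho\in\calY$. We first
show that $\frkv=0$.

Let $P$ be a Borel subgroup. The orbit $K\cdot\rho=F\cap L\cdot\rho$ is open and
closed in $F$, so it equals $F$. A maximal torus of $K$ fixes a point of $F$, and
is therefore central in $L$. So the unipotent radical of the solvable group $K^0$
is transitive on $F$. It is contained in $V$, hence equals $V$. It follows that
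$N_2,\dots,N_k$ and $N_0N_1$ centralize $V$. The group
$N_1VN_1^{-1}=N_0^{-1}VN_0$ lies in both $\exp\frku_0$ and $\exp\frku_1$, so it is
$V$. Thus all entries of $\rho$ normalize $V$. The normalizer of a nontrivial
unipotent subgroup lies in a proper parabolic subgroup~\cite{BT}, so $V=1$.

In the second case, suppose that $\frkv$ meets a simple ideal $\mathfrak{sl}(E)$
of $\frkl$ nontrivially. Each $\frkp_a\cap\mathfrak{sl}(E)$ is the stabilizer of a
subspace $E_a$, and
\[
 \frkv\cap\mathfrak{sl}(E)=\operatorname{Hom}\bigl(E/(E_0+E_1),E_0\cap E_1\bigr)
\]
contains an element $\xi$ of rank one. Take $\eta$ from Lemma~\ref{lmm:key},
project it to $\mathfrak{sl}(E)$, and subtract one of its eigenvalues. We get a
singular endomorphism $\eta$ of $E$, fixed by $N_2,\dots,N_k$, with
$\Ad_{N_1}\eta=\eta+\xi$. In particular $\eta\ne0$. Since $\eta+\xi$ has the same
rank as $\eta$, either $\im\xi\subset\im\eta$ or $\Ker\eta\subset\Ker\xi$.
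Accordingly $N_1$ preserves $\im\eta$ or $\Ker\eta$. So do $N_2,\dots,N_k$, and
hence $N_0$. This contradicts $L$-irreducibility, so again $\frkv=0$.

It remains to pass from $L$ to $G$. Write $P=P(\lambda)$, the parabolic subgroup
whose roots are nonnegative on a cocharacter $\lambda$ of ${}^iZ_j$. Let $w_0$
and $w_j$ be the elements given by Lemma~\ref{lmm:weight}\,(1) at the point $i$,
and let $W_L$ be the Weyl group of $L$. We claim that $w_0\lambda$ and
$w_j\lambda$ are $W_L$-conjugate. If $P$ is a Borel subgroup, then ${}^iZ_j=T$.
So $w_jw_0^{-1}$ acts trivially modulo the coroots of $L$. Being an orthogonal
transformation, it fixes the cocharacters of $Z(L)$, and hence lies in $W_L$. In
the second case, take for $\lambda$ a multiple of a fundamental coweight of a
simple ideal $\mathfrak{sl}_n$ of $\frkg$. Its $W$-translates correspond to the
subsets of $\{1,\dots,n\}$ of a given size, and $L$ determines a partition of
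$\{1,\dots,n\}$. Lemma~\ref{lmm:weight} says that the two subsets meet each block
of the partition in equally many elements. This proves the claim.

By the Bruhat decomposition of $L$, after conjugating $\rho$ we have
$R_0=P(-\lambda_0)$ and $R_1=P(\lambda_1)$, where $\lambda_0\in W_Lw_0\lambda$ and
$\lambda_1\in W_Lw_j\lambda$. Since $\frkv=0$, no root $\alpha$ of $L$ satisfies
$\alpha(\lambda_0)<0<\alpha(\lambda_1)$. So $\lambda_0$ and $\lambda_1$ lie in a
common closed chamber of $W_L$. Being conjugate they are equal, and $R_0$, $R_1$
are opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}\,(3), (4)]
We may assume $g=0$. By Theorem~\ref{thm:open} and
Proposition~\ref{prp:saturated}, $\Upsilon_t$ is an open immersion whose image is
the intersection of the open sets $\pi(\calX(i,j,{}^iP_j^+))$. We need each of
them to be dense. In case (4) use \eqref{eq:max} and
Propositions~\ref{prp:saturated} and \ref{prp:borel}. If a tame class is regular
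semisimple, Proposition~\ref{prp:regular} applies to every pair $(i,j)$. If
$Z_G({}^iQ)=T\neq G$, then ${}^i\frkC_1$ is regular semisimple, so
Proposition~\ref{prp:regular} applies to every pair except $(i,1)$. For that pair
${}^iP_1^+$ is a Borel subgroup, and Proposition~\ref{prp:borel} applies.
\end{proof}

\begin{remark}
Non-resonance cannot be omitted from (3) or (4). Take $G=\mathrm{SL}_2$, $g=0$, a
single pole with $r=1$, and $\calC=\{t_1^2\}$ with $t_1\ne\pm1$. The equation
$hu^+u^-=1$ forces $h=1$, so the wild variety is empty. Since $t_0=t_1$ is
conjugate to $t_1^{-1}$, the tame variety is a point.
\end{remark}

\section{Symplectic and orthogonal counterexamples}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Maximal isotropic subspaces of
an even-dimensional orthogonal space form two families, and middle convolution
carries this discrete invariant over to symplectic local systems. We need to
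follow pairings of eigenvectors through the convolution of \cite{Kat,DR}. We
therefore give it in matrix form, using Wall's description of
isometries~\cite{Wal}.

\subsection{Middle convolution}

Let $S$ be an invertible block upper triangular matrix with square diagonal blocks
$S_0,\dots,S_p$, and let $\epsilon=\pm1$. Write
$S+\epsilon S^\tr=\kappa^\tr J\kappa$, where $J=\epsilon J^\tr$ is invertible and
$\kappa=(\kappa_0,\dots,\kappa_p)$ is surjective. This factorization is unique up
to isometry. Put
\begin{equation}\label{eq:wall}
 m_a=1-\kappa_aS_a^{-1}\kappa_a^\tr J,\qquad\text{where }\
 \kappa_a^\tr J\kappa_a=S_a+\epsilon S_a^\tr .
\end{equation}
Multiplying out shows that $m_a$ is an isometry of $J$ and that
\begin{equation}\label{eq:eigen}
 m_a\kappa_a=-\epsilon\,\kappa_aS_a^{-1}S_a^\tr .
\end{equation}
So $S$ gives an orthogonal tuple and a symplectic tuple, which we call
\emph{partners}. For $a<b$, the pairing $\kappa_a^\tr J\kappa_b$ is the block
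$S_{ab}$, and is the same for both. Every isometry $m_a$ has the form
\eqref{eq:wall}, with the columns of $\kappa_a$ any basis of $\im(1-m_a)$, because
$\Ker(1-m_a)=\im(1-m_a)^\perp$.

\begin{lemma}\label{lmm:mc}
Every tuple of the form \eqref{eq:wall} with $m_0\cdots m_p=-1$ comes from a
matrix $S$. Its partner also has product $-1$, and their dimensions add up to the
size of $S$. If the tuple is irreducible of dimension at least two and its
$\kappa_a$ are injective, then the partner is irreducible and its $\kappa_a$ are
injective.
\end{lemma}

\begin{proof}
Put $S_{ab}=\kappa_a^\tr J\kappa_b$ for $a<b$. Expanding $S^{-1}$ as a finite
geometric series gives $m_0\cdots m_p=1-\kappa S^{-1}\kappa^\tr J$. If this is
$-1$, then $\kappa$ is surjective. Put $c=S^{-1}S^\tr$. For either sign,
$m_0\cdots m_p\,\kappa=-\epsilon\kappa c$ and $\Ker\kappa=\Ker(1+\epsilon c)$. So
the product is $-1$ if and only if $c^2=1$. This condition does not involve
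$\epsilon$, and under it the ranks of $1\pm c$ add up to the size of $S$.

Mark the data of the partner with primes, and put
$\Gamma_{ab}=S_a^{-1}\kappa_a^\tr J\kappa_b$. Then $\Gamma'_{ab}=\pm\Gamma_{ab}$
for $a\ne b$, and $\Gamma'_{aa}=2-\Gamma_{aa}$. Let $E'$ be a subspace invariant
under the partner, and put $E_a=S_a^{-1}(\kappa'_a)^\tr J'E'$. Then
$\kappa'_aE_a\subset E'$, so $\Gamma'_{ab}E_b\subset E_a$, and hence
$\Gamma_{ab}E_b\subset E_a$. Therefore $E=\sum\kappa_aE_a$ is invariant under all
$m_a$. If $E=0$, all $E_a$ vanish and $E'=0$. If $E$ is the whole space, then so is
each $E_a\supset S_a^{-1}\kappa_a^\tr JE$, and so is $E'$. Finally, if
$\kappa'_be=0$ with $e\ne0$, then $\kappa_be$ is a common eigenvector of the
$m_a$, which is impossible.
\end{proof}

Write $D(\tau)=\diag(\tau,1,\dots,1,\tau^{-1})$ in a symplectic or orthogonal
group with antidiagonal form. For $\tau\ne0,\pm1$ put
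\[
 S(\tau)=\frac1{1+\tau}\begin{pmatrix}0&\tau\\1&0\end{pmatrix}.
\]
With $S_a=S(\tau)$, formula \eqref{eq:wall} gives the conjugates of $D(\tau)$ on
the symplectic side and those of $D(-\tau)$ on the orthogonal side. The columns of
$\kappa_a$ are eigenvectors, and on both sides $m_a$ determines $\kappa_a$ up to
$\diag(z,z^{-1})$. With $S_a=(1)$ it gives the transvections and the identity on
the symplectic side, and the reflections on the orthogonal side. On both sides
$m_a$ then determines $\kappa_a$ up to sign.

\subsection{Symplectic groups}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\,(1)]
Let $n=r+k$. Take one irregular point with $Q=\diag(1,0,\dots,0,-1)z^{-r}$ and
class $\{1\}$. Take $2k$ tame points with classes
$\mathcal T,\dots,\mathcal T,-\mathcal T$, where $\mathcal T$ is the class of
transvections. All $H_j$ equal $\mathrm{GL}_1\times\mathrm{Sp}_{2n-2}$. An
admissible parameter has $t_j=\pm D(\tau_j)$ with $\tau_j\ne\pm1$ for
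$0\le j\le r$, and the signs multiply to $1$. So $\calX$ is identified with the
variety of solutions of
\[
 M_0\cdots M_rT_1\cdots T_{2k}=-1,\qquad
 M_j\sim D(\tau_j),\quad T_a\in\ov{\mathcal T}.
\]
The matrix $S$ has size $2n+2$. By Lemma~\ref{lmm:mc} and the remarks after it,
the $G$-orbits in $\calX$ correspond bijectively to the conjugacy classes of
tuples in $\mathrm O_2$ with product $-1$ which consist of conjugates of
$D(-\tau_0),\dots,D(-\tau_r)$ followed by $2k$ reflections. Such a tuple is
conjugate to
\[
 D(-\tau_0),\ D(-\tau_1)^{e_1},\ \dots,\ D(-\tau_r)^{e_r},\quad
 \begin{pmatrix}0&z_a\\z_a^{-1}&0\end{pmatrix}\quad(1\le a\le2k).
\]
The signs $e_j=\pm1$ are unique, and the $z_a$ are unique up to a common factor.
The relation prescribes $z_1z_2^{-1}\cdots z_{2k-1}z_{2k}^{-1}$. So for each of
the $2^r$ choices of signs the classes are parametrized by $(\C^\times)^{2k-2}$.

These orthogonal tuples are irreducible. By Lemma~\ref{lmm:mc} every point of
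$\calX$ is irreducible and has all $T_a\ne1$, so it is stable. By \eqref{eq:D},
$\calX/G$ has pure dimension $(r+1)(4n-2)+4kn-2\dim G=2k-2$. Normalizing
$\kappa_0=1$ on the orthogonal side expresses $e_j$ and $z_a/z_b$ as regular
functions of $S$, and they descend to $\calX/G$. We obtain a bijective morphism
from $\calX/G$ to the disjoint union of the $2^r$ tori. It is an isomorphism by
Zariski's main theorem.

The groups $P_j^\pm$ are the stabilizers of the first and last coordinate lines,
in some order. So $R_0$ and $R_1$ are opposite exactly when the
$\tau_0^{\mp1}$-eigenvector of $M_0$ pairs nontrivially with the
$\tau_j^{\pm1}$-eigenvector of $M_j$, the sign depending on that order. This
pairing is an entry of $S$. Reading it on the orthogonal side shows, for either
sign, that it is nonzero exactly when $e_j=1$. Thus $\calX^+/G$ is the single
torus with $e_1=\dots=e_r=1$.
\end{proof}

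\begin{proof}[Proof of Theorem~\ref{thm:counter}\,(2)]
Take $Q=\diag(1,1,0,0,0,0,-1,-1)z^{-1}$ with class $\{1\}$, and two tame points
with the classes of $D(c_2)$ and $-D(c_3)$. Here $c_2,c_3\ne\pm1$ and
$c_2\ne c_3^{\pm1}$. As before, $\calX$ consists of the symplectic tuples with
product $-1$ and diagonal blocks
\[
 S(\tau_0)^{\oplus2},\quad S(\tau_1)^{\oplus2},\quad S(c_2),\quad S(c_3).
\]
Their partners $(m_0,\dots,m_3)$ lie in
$\mathrm{SO}_4=(\mathrm{SL}_2\times\mathrm{SL}_2)/\{\pm1\}$. Each of $m_0,m_1$
has two isotropic eigenplanes. It therefore lies in one of the two factors,
determined by the family to which these planes belong. For $a=2,3$, both
projections of $m_a$ to $\mathrm{PGL}_2$ have eigenvalue ratio $(-c_a)^{\pm1}$.

At a point of $\calX^+$, an eigenplane of $m_0$ pairs perfectly with an eigenplane
of $m_1$. These planes are transverse, hence in the same family, so $m_0$ and
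$m_1$ lie in the same factor. Projecting the relation to the other factor gives
$c_2=c_3^{\pm1}$, which we excluded. So $\calX^+$ is empty.

Now place $m_0$ and $m_1$ in different factors. The relation splits into two
problems, each asking for a triple in $\mathrm{SL}_2$ with given central product
and given traces different from $\pm2$. These are solvable, since the traces of
$x$, $y$ and $xy$ can be prescribed arbitrarily. So $\calX$ is nonempty.
\end{proof}

\subsection{Orthogonal groups}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\,(3)]
It suffices to find, for a non-resonant $t$, a point $\rho\in\calX\setminus\calX^+$
with closed orbit, with entries in the classes ${}^i\frkC_j$ themselves, and with
\begin{equation}\label{eq:rigid}
 \dim\frkC=2\dim G\cdot\rho .
\end{equation}
Indeed, by \eqref{eq:D} the tangent space at $\rho$ then has the dimension of the
orbit. So the orbit is open and closed in $\calX$, and gives an isolated point
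outside the image of the open immersion $\Upsilon_t$. For $\mathrm{Sp}_{2n}$ such
a point is given by (1) with $k=1$.

For orthogonal groups, start from the $\mathrm{Sp}_4$-tuple $(M_0,M_1,T_1,T_2)$ of
(1) with $r=k=1$ and $e_1=-1$. Its construction works for arbitrary
$\tau_0,\tau_1\neq0,\pm1$. Apply Lemma~\ref{lmm:mc}, with injective $\kappa_a$, to
\[
 (-M_0,M_1,T_1,-T_2)\qquad\text{and}\qquad(M_0,M_1,-T_1,-T_2).
\]
The block sizes are $(4,2,1,4)$ and $(2,2,4,4)$. So the partners are irreducible
orthogonal tuples of dimensions $7$ and $8$. Formula \eqref{eq:eigen} gives the
action of $m_a$ on $\im(1-m_a)$, and hence its Jordan form. Change the sign of
$m_2$ in the first partner and of $m_3$ in the second. We get tuples with product
$1$ in the following classes, where brackets denote unipotent Jordan types.
\[
\begin{array}{c|cccc|c}
 &m_0&m_1&m_2&m_3&\text{class dimensions}\\\hline
 \mathrm{SO}_7&D(\tau_0)\cdot[2,2,1]&D(-\tau_1)&-\text{reflection}&[3,2,2]
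 &14,\,10,\,6,\,12\\
 \mathrm{SO}_8&D(-\tau_0)&D(-\tau_1)&[3,2,2,1]&-[3,2,2,1]&12,\,12,\,16,\,16
\end{array}
\]
The dimensions add up to $42$ and $56$, so \eqref{eq:rigid} holds. Extend the
second tuple by the identity to $\mathrm{SO}_{8+l}$. Its orbit has dimension
$28+8l$, while $\dim\frkC$ grows by
$l\sum_a\operatorname{rank}(1-m_a)=l(2+2+4+8)$. So \eqref{eq:rigid} still holds.
All these tuples are completely reducible, and hence have closed
orbits~\cite{Ric}.

Take $Q=\diag(1,0,\dots,0,-1)z^{-1}$, so that
$H=\mathrm{GL}_1\times\mathrm{SO}_{N-2}$ in $\mathrm{SO}_N$. At this pole take the
unipotent class $[2,2,1]$ of $\mathrm{SO}_5$ if $N=7$, and the class $\{1\}$ if
$N\ge8$. Add two tame points with the classes of $m_2$ and $m_3$. For any
$t_1=D(\tau)$ with $\tau\ne\pm1$, suitable $\tau_0,\tau_1$ place our tuple in
$\calX$. Partners have the same pairings and $e_1=-1$. Hence the isotropic lines
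defining $R_0$ and $R_1$ are orthogonal, and the tuple is not in $\calX^+$.

Finally let $G$ be isogenous to one of these groups. Use the corresponding
irregular type and unipotent class at the pole, and choose $t$ general. Project
the tuple to the adjoint group and lift it to $G$, with $M_j\in\frkC_j$ and with
the last entry adjusted by a central element to make the product $1$. The required
properties of $\rho$ depend only on its image in the adjoint group. Only finitely
many tame classes can arise, so by Proposition~\ref{prp:param} we may take $t$
admissible and non-resonant for all of them.
\end{proof}

\appendix
\section{Existence of non-resonant parameters}\label{app}

\begin{proposition}\label{prp:param}
For any $\bSig$ and $\calC$, the admissible non-resonant parameters contain a
dense open subset of the torus $Z=\prod_{i}\prod_{j\ge1}{}^iZ_j$.
\end{proposition}

\begin{proof}
For admissibility compare \cite[Appendix~A]{HY}. The centralizer of $x\in T$ is
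generated by $T$, the root subgroups with $\alpha(x)=1$, and representatives of
the elements of $W$ fixing $x$. A root which is trivial on a coset of ${}^iZ_j$ in
$T$ is a root of ${}^iH_j$. An element of $W$ which fixes such a coset pointwise
lies in the Weyl group of ${}^iH_j$. So $Z_G(x)\subset{}^iH_j$ on a dense open
subset of each coset. Apply this to ${}^it_j\in{}^iZ_j$ and to
${}^it_0\in s_i\,{}^iZ_1$.

For given $L$ and $({}^iw_j)$, the image of the product \eqref{eq:res} in
$L/[L,L]$ is a constant times the value at $t$ of the homomorphism
\[
 \psi\colon Z\to L/[L,L],\qquad
 \psi(t)=\prod_i\prod_{j\ge1}{}^iw_j({}^it_j)\,{}^iw_0({}^it_j)^{-1}.
\]
Definition~\ref{def:nonres} imposes nothing if $\psi$ is trivial. Otherwise it
removes one fiber of $\psi$, which is a proper closed subset of $Z$. There are
finitely many choices of $L$ and $({}^iw_j)$.
\end{proof}

\begin{thebibliography}{99}

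\bibitem{AMM} A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued
moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic
groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{Boa} P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and
wild character varieties}, Ann. of Math. (2) \textbf{179} (2014), 301--365.

\bibitem{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes
paraboliques de groupes r\'eductifs.~I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{DR} M.~Dettweiler and S.~Reiter, \emph{An algorithm of Katz and its
application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30}
(2000), 761--798.

\bibitem{Hir} K.~Hiroe, \emph{Deformation of moduli spaces of meromorphic
$G$-connections on $\mathbb P^1$ via unfolding of irregular singularities},
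arXiv:2407.20486.

\bibitem{HY} K.~Hiroe and D.~Yamakawa, \emph{Unfolding of wild character
varieties}, arXiv:2511.01221.

\bibitem{Kat} N.~M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud., vol.~139,
Princeton Univ. Press, 1996.

\bibitem{Kem} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math.
(2) \textbf{108} (1978), 299--316.

\bibitem{Kli} M.~Klime\v s, \emph{Wild monodromy of the Fifth Painlev\'e equation
and its action on wild character variety: an approach of confluence}, Ann. Inst.
Fourier (Grenoble) \textbf{74} (2024), 121--192.

\bibitem{LL} M.~Larsen and Z.~Lu, \emph{Flatness of the commutator map over
$\mathrm{SL}_n$}, arXiv:1807.07300.

\bibitem{PR} E.~Paul and J.-P. Ramis, \emph{Dynamics of the fifth Painlev\'e
foliation}, Handbook of geometry and topology of singularities VI, Springer, 2024,
pp.~307--381.

\bibitem{Ric} R.~W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie
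algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem{Shu} C.~Shu, \emph{The irreducibility of tame character varieties},
arXiv:2611.33976.

\bibitem{Wal} G.~E. Wall, \emph{On the conjugacy classes in the unitary,
symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\bibitem{Wie} M.~Wiedemann, \emph{Quiver representations of maximal rank type and
an application to representations of a quiver with three vertices},
arXiv:0802.2803.

\end{thebibliography}

\end{document}
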